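# Hopf fibrations and small covers of the 120-cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Zheng showed by computer that the right-angled hyperbolic 120-cell has exactly 56 orientable small covers. We classify a much larger family, the small covers whose quotient by some deck involution is a manifold. They all arise from small covers of the dodecahedron through a discrete Hopf fibration. Up to homeomorphism there are exactly 4656 of them: the 56 orientable small covers, and 4600 new non-orientable ones with positive first Betti number. By modifying these we show that the 120-cell has more than 100,000 small covers.

## 1. Introduction

Let $K$ be the boundary complex of the 600-cell and $I$ that of the icosahedron. They are dual to the right-angled hyperbolic 120-cell and dodecahedron. A *colouring* of $K$ is a map $\lambda$ from its vertices to $\mathbb F_2^4$ that sends each tetrahedron to a basis. It determines a *small cover* $M(\lambda)$ of the 120-cell [DJ]. This is a closed hyperbolic 4-manifold of Euler characteristic 136, with deck group $\mathbb F_2^4$. Likewise, a colouring $\mu$ of $I$ by $\mathbb F_2^3$ determines a small cover $N(\mu)$ of the dodecahedron.

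### Previous results

Garrison and Scott [GS] found one small cover of the 120-cell and proved the following two facts.

* **(GS1)** $M(\lambda)$ and $M(\lambda')$ are homeomorphic if and only if $\lambda$ and $\lambda'$ are *equivalent*, meaning that $\lambda'=A\circ\lambda\circ\varphi$ with $A\in GL_4(\mathbb F_2)$ and $\varphi\in\operatorname{Aut}K$.
* **(GS2)** $I$ has exactly 2165 colourings up to $GL_3(\mathbb F_2)$.

Ma and Zheng [MZ] proved by an exhaustive computer search:

* **(MZ)** The 120-cell has exactly 56 orientable small covers up to homeomorphism.

They also list four non-orientable examples, including that of Garrison and Scott. All 60 listed manifolds have first Betti number zero. To our knowledge, no others have appeared in the literature.

### New results

Call $M(\lambda)$ *branched* if, for some nonzero $d\in\mathbb F_2^4$, the quotient $M(\lambda)/\langle d\rangle$ is a manifold, possibly with boundary.

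The classical discrete Hopf fibration (see [SS]) is a simplicial map $h:K\to I$ whose fibres over the vertices are decagons. Call a function $f$ from the vertices of $K$ to $\mathbb F_2$ *alternating* if it alternates along each of these twelve decagons. There are $2^{12}$ such functions. A *Hopf lift* of a colouring $\mu$ of $I$ is a map
$$\lambda=(\mu\circ h,\ f)\quad\text{with values in }\mathbb F_2^3\oplus\mathbb F_2,\qquad f\text{ alternating}.$$

**Theorem A.** *Every Hopf lift is a colouring. A small cover of the 120-cell is branched if and only if its colouring is equivalent to a Hopf lift. Up to homeomorphism there are exactly 4656 branched small covers, of which 56 are orientable and 4600 are non-orientable.*

Our proof obtains the number 56 by hand, independently of (MZ). Comparing the two results shows that Theorem A extends the Ma–Zheng classification, and it replaces their list by a single construction.

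**Corollary B.** *Every orientable small cover of the 120-cell comes from a Hopf lift of a proper four-colouring of the icosahedron. It is a double cover of a closed 4-manifold, branched along 120 disjoint surfaces.*

**Theorem C.** *Let $\lambda$ be a Hopf lift of $\mu$. Then $\pi_1M(\lambda)$ surjects onto $\pi_1N(\mu)$. If $M(\lambda)$ is non-orientable, its rational Betti numbers are*
$$(1,\ b,\ 134+2b,\ b-1,\ 0),\qquad b=b_1(N(\mu))\ge 1 .$$
*In particular, none of the 4600 non-orientable manifolds of Theorem A appears in [GS] or [MZ].*

**Theorem D.** *Up to homeomorphism, the 120-cell has at least 96,000 small covers that are not branched. It therefore has at least 100,656 small covers in all.*

We do not classify the small covers that are not branched. The proofs use no new machine computation. The enumeration (GS2) is used only for the number 4600 and the totals containing it, and (MZ) is used only for Corollary B.

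Lin and Martelli [LM] recently used a colouring by $\mathbb F_2^7$ that alternates along Hopf fibres to construct symplectic orbifolds. For involutions of coloured 4-manifolds with quotient a sphere, see [Er].

### Conventions

The *row space* of a colouring $\lambda$ is the space of functions $\chi\circ\lambda$, where $\chi$ runs over the linear functionals. Two colourings have the same row space exactly when they differ by a linear automorphism. A small cover is orientable exactly when its row space contains the constant function $1$ [NN]. We then call the row space orientable.

We label the vertices of an icosahedron $n,u_j,l_j,s$, with $j\in\mathbb Z/5$, so that its triangles are
$$nu_ju_{j+1},\qquad u_{j-1}u_jl_j,\qquad u_jl_jl_{j+1},\qquad sl_jl_{j+1}. \tag{1}$$
The vertices other than $n$ and its neighbours span a wheel with five spokes. Hence an icosahedron has at most three pairwise non-adjacent vertices.

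## 2. The Hopf fibrations

We use the standard quaternionic model [SS]. The vertices of $K$ form the binary icosahedral group $\Gamma$. The vertices of $I$ are imaginary unit quaternions, and $\Gamma$ acts on $I$ by conjugation through its rotation group.

For a vertex $u$ of $I$, put $g_u=\cos(\pi/5)+u\sin(\pi/5)$. The map $u\mapsto g_u$ identifies $I$ with the link of $1$ in $K$. The complex $K$ is flag, and each edge lies in five tetrahedra. The group $\operatorname{Aut}K$ has order 14400 and consists of the maps $x\mapsto axb$ and $x\mapsto a\bar xb$ with $a,b\in\Gamma$.

Put $g=g_n$, so that $g^5=-1$, and define
$$h(x)=xnx^{-1}.$$
The fibres of $h$ are the decagons $x\langle g\rangle$. The edges $\{x,xg\}$ are called *vertical*.

**Lemma 2.1.**

(a) *Each tetrahedron contains exactly one vertical edge, and $h$ maps it onto a triangle of $I$. Every triangle of $I$ arises in this way.*

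(b) *The map $h$ sends the link of $\{x,xg\}$ isomorphically onto the link of $h(x)$. For $w$ adjacent to $h(x)$, write $x^w$ for the vertex of this link lying over $w$.*

(c) *We have $(xg)^w=x^wg$, and the neighbours of $x$ over $w$ are $x^w$ and $x^wg^{-1}$. Thus the edges between two adjacent fibres form a 20-cycle $\dots,x,x^w,xg,x^wg,\dots$*

*Proof.* Since $h(ax)=ah(x)a^{-1}$, it suffices to work at $x=1$. The link of $\{1,g\}$ is the pentagon with vertices $\alpha_j=g_{u_j}$. The vertex $h(\alpha_j)$ is obtained by rotating $n$ through $2\pi/5$ about $u_j$. It therefore equals $u_{j\pm1}$, with the same sign for all $j$. This proves (b).

Right multiplication by $g$ is an automorphism preserving each fibre. So $(xg)^w=x^wg$, and the link of $\{g^{-1},1\}$ has vertices $\beta_j=\alpha_jg^{-1}$.

In the link of $1$, the vertices $g$ and $g^{-1}$ are antipodal. Hence $\alpha_j$ is adjacent to exactly two of the $\beta$'s. These are consecutive, and one is $\beta_j$. By symmetry under conjugation by $g$, and after reversing the indices if necessary, the other is always $\beta_{j+1}$. The tetrahedra at $1$ are therefore
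$$\{1,g,\alpha_j,\alpha_{j+1}\},\quad\{1,g^{-1},\beta_j,\beta_{j+1}\},\quad\{1,\alpha_j,\beta_j,\beta_{j+1}\},\quad\{1,\alpha_j,\alpha_{j+1},\beta_{j+1}\}.$$
This gives (a) and (c). ∎

The *Hopf fibrations* of $K$ are the edge sets
$$F_u^+=\{\{x,xg_u\}:x\in\Gamma\},\qquad F_u^-=\{\{x,g_ux\}:x\in\Gamma\},$$
where $u$ is taken up to sign. The group $\operatorname{Aut}K$ permutes them transitively. Write $F=F_n^+$ for the set of vertical edges.

For $u\ne\pm n$, the set $F_u^+$ is disjoint from $F$. The edge $\{x,xg\}$ lies in $F_u^-$ exactly when $h(x)=\pm u$. So there are twelve Hopf fibrations, and:

> $(*)$ Any other Hopf fibration meets $F$ either in no edge, or in the two decagons over a pair of antipodal vertices.

## 3. Branched small covers are Hopf lifts

**Proposition 3.1.** *Let $\mathcal S$ be a set of vertices and edges of $K$ such that each tetrahedron contains exactly one member of $\mathcal S$. Then $\mathcal S$ is a Hopf fibration.*

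*Proof.* **Step 1: counting.** Suppose $\mathcal S$ has $k$ vertices and $m$ edges. Counting tetrahedra gives $20k+5m=600$.

For a vertex $x\notin\mathcal S$, call a neighbour $y$ *marked* if $y\in\mathcal S$ or $xy\in\mathcal S$. Let $a(x)$ be the number of marked neighbours, and let $c(x)$ be the number of edges of $\mathcal S$ in the link of $x$. Each triangle of the link contains exactly one of these marked vertices or edges. Hence
$$5a(x)+2c(x)=20,$$
and the marked vertices are pairwise non-adjacent. So $a(x)$ is even and at most 3, which gives $a(x)\le2$.

The neighbours of a vertex of $\mathcal S$, and the ends of an edge of $\mathcal S$, do not belong to $\mathcal S$. Therefore
$$240+4k=12k+2m=\sum_{x\notin\mathcal S}a(x)\le 2(120-k).$$
Thus $k=0$, and $a(x)=2$ for every $x$.

**Step 2: local patterns.** In the link of $x$, the ten triangles with no marked vertex are matched in adjacent pairs by the edges of $\mathcal S$.

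Suppose the two marked vertices are not antipodal. In the notation (1) we may take them to be $n$ and $l_0$. Among the ten remaining triangles, the four triangles $u_{j-1}u_jl_j$ with $1\le j\le4$ are adjacent only to the three triangles $u_jl_jl_{j+1}$ with $1\le j\le3$. So no matching exists.

The marked vertices are therefore antipodal. The ten remaining triangles then form a cycle, which has two matchings. So there are at most $6\cdot2=12$ possibilities for $\mathcal S$ on the tetrahedra containing $x$.

**Step 3: propagation.** Let $xy$ be an edge not in $F$. By Lemma 2.1(b,c), the tetrahedra around $xy$ contain a vertical edge over $h(x)$ and a vertical edge over the adjacent vertex $h(y)$. By $(*)$, no other Hopf fibration agrees with $F$ on all these tetrahedra. By symmetry, the same holds with any Hopf fibration in place of $F$.

In particular, the twelve Hopf fibrations give twelve distinct patterns at $x$. So $\mathcal S$ agrees at $x$ with a unique Hopf fibration $F(x)$. Moreover $F(x)=F(y)$ whenever $xy$ is an edge outside $\mathcal S$. These edges connect all vertices, since a triangle contains at most one edge of $\mathcal S$. Hence $F(x)$ is independent of $x$ and equals $\mathcal S$. ∎

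**Proposition 3.2.** *Every Hopf lift is a colouring, and $M(\lambda)$ is branched if and only if $\lambda$ is equivalent to a Hopf lift. In that case the involution fixes 120 disjoint surfaces and the quotient is closed.*

*Proof.* Let $f$ be alternating, and let $\mu$ be any map from the vertices of $I$ to $\mathbb F_2^3$. The values of $(\mu\circ h,f)$ at the ends of a vertical edge sum to $(0,1)$. By Lemma 2.1(a), $(\mu\circ h,f)$ is a colouring if and only if $\mu$ is.

Now let $\lambda$ be any colouring and let $d\neq0$. Let $\mathcal S_d$ be the set of simplices whose colours sum to $d$. The colours of a tetrahedron form a basis, so each tetrahedron contains exactly one member of $\mathcal S_d$.

A point of $M(\lambda)$ over the interior of the face dual to a simplex $\sigma$ has stabilizer spanned by $\lambda(\sigma)$. So the fixed set of $d$ is the disjoint union of the preimages of the faces dual to the members of $\mathcal S_d$. A simplex with $c$ vertices gives a connected component of codimension $c$. Near this component the quotient is modelled on $\mathbb R^{4-c}\times\operatorname{Cone}(\mathbb{RP}^{c-1})$. This is a manifold, possibly with boundary, exactly when $c\le2$.

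By Proposition 3.1, $M(\lambda)/\langle d\rangle$ is thus a manifold exactly when $\mathcal S_d$ is a Hopf fibration. Up to equivalence, this says that $d=(0,1)$ and $\lambda(xg)=\lambda(x)+d$ for all $x$. That is, $\lambda$ is a Hopf lift. The last assertion holds because $F$ consists of 120 edges. ∎

**Lemma 3.3.** *For any colouring $\lambda$ of $K$ there is at most one pair $(F',d)$, with $F'$ a Hopf fibration and $d\in\mathbb F_2^4$, such that every edge in at least eight of the decagons of $F'$ has colour sum $d$.*

*Proof.* The vertices $x$ and $-x$ are five steps apart on their decagon. Hence $\lambda(x)+\lambda(-x)=d$ for at least 80 of the 120 vertices, and this determines $d$.

Each tetrahedron contains at most one edge of colour sum $d$, so there are at most 120 such edges. By $(*)$, two different choices of $F'$ would give at least $80+80-20=140$. ∎

## 4. The enumeration

### 4.1. Symmetric colourings of the icosahedron

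Recall that $\operatorname{Aut}I=A_5\times\{\pm1\}$. If $\gamma\in\operatorname{Aut}I$ preserves the row space of $\mu$, then $\mu\circ\gamma=B\circ\mu$ for a unique $B\in GL_3(\mathbb F_2)$.

**Lemma 4.1.**

(a) *$I$ has exactly ten orientable row spaces. They form one orbit, and each has as stabilizer a group $A_4$ of rotations. Thus each half-turn preserves two of them, and each rotation of order 3 preserves four.*

(b) *A rotation of order 3 preserves exactly eight row spaces.*

(c) *A rotation of order 5 preserves no row space.*

(d) *Let $\gamma$ be a reflection preserving a row space $R$, and let $pq$ be an edge fixed pointwise by $\gamma$. Then $r(p)=r(q)$ for every $\gamma$-invariant $r\in R$.*

*Proof.* (a) The colours of an orientable colouring lie in an affine plane missing $0$, and any three of its four points form a basis. So orientable row spaces correspond to partitions of the vertices into four independent sets, each necessarily of size three. The row space consists of the indicator functions of unions of an even number of classes.

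Name the classes $0,1,2,3$, with $n$ in class 0. Exactly one class meets the pentagon $(u_j)$ in a single vertex. There are five positions for this vertex, so suppose that $(u_0,\dots,u_4)$ has classes $(3,1,2,1,2)$. The other two members of class 3 must be $l_2$ and $l_4$. Then $l_3$ is in class 0, and $(l_0,l_1,s)$ has classes $(0,2,1)$ or $(1,0,2)$. Both choices work, and the reflection fixing $n$ and $u_0$ exchanges them.

There are thus ten partitions, and the stabilizer of any vertex permutes them simply transitively. So the stabilizer of a partition has order 12 and contains no reflection. The subgroups of order 12 in $\operatorname{Aut}I$ are the groups $A_4\subset A_5$ and $S_3\times\{\pm1\}$, and the latter contain reflections. The last two numbers in (a) are $10\cdot3/15$ and $10\cdot8/20$.

(b) Relabel the vertices $m_i,p_i,q_i,o_i$, with $i\in\mathbb Z/3$, so that the rotation adds 1 to indices and the triangles are $m_1m_2m_3$, $o_1o_2o_3$ and the orbits of
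$$p_1m_2m_3,\quad m_1q_1p_2,\quad m_1q_1p_3,\quad q_1o_2o_3,\quad p_1o_1q_2,\quad p_1o_1q_3 .$$
Normalize $\mu(m_i)$ to be the standard basis, so that $B(x_1,x_2,x_3)=(x_3,x_1,x_2)$. An invariant row space is determined by the colours $p,q,o$ of $p_1,q_1,o_1$.

The first three triangles in the list allow exactly
$$(p,q)=(100,t11),\ (110,t10),\ (101,t01),\ (111,t10),\ (111,t01),\qquad t\in\mathbb F_2 .$$
The triangle $o_1o_2o_3$ forces $o$ to be a standard basis vector. The triangle $q_1o_2o_3$ then says that the corresponding coordinate of $q$ is 1. The last two triangles require $p\ne o$ and $Bq,B^2q\notin\langle p,o\rangle$. The solutions $(p,q,o)$ are
$$\begin{gathered}(100,111,010),\quad(100,111,001),\quad(111,010,010),\quad(111,001,001),\\ (110,110,100),\quad(110,110,010),\quad(101,101,100),\quad(101,101,001).\end{gathered}$$
Those in the first line are the orientable ones.

(c) Since $|GL_3(\mathbb F_2)|=168$ is prime to 5, we would have $B=1$. But a power of the rotation moves some vertex to an adjacent vertex, which has a different colour.

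(d) Here $B^2=1$, so $B+1$ has rank at most one. The reflection reverses the edge $yy'$ opposite $q$ in the link of $p$. Hence $c=\mu(y)+\mu(y')$ spans the image of $B+1$. Since $pyy'$ is a triangle, $\mu(p)$ lies in $\ker(B+1)\setminus\langle c\rangle$.

The same holds for $\mu(q)$. As $\ker(B+1)$ is a plane containing $c$, we get $\mu(p)+\mu(q)\in\langle c\rangle$. A $B$-invariant functional vanishes on $c$, which proves (d). ∎

### 4.2. Proof of Theorem A

By Proposition 3.2, only the count remains.

We identify functions on the vertices of $I$ with functions on $\Gamma$ that are constant on fibres. If $\mu$ has row space $R$, then $(\mu\circ h,f)$ has row space $R\cup(f+R)$. The row spaces of Hopf lifts therefore correspond bijectively to
$$X=\{(R,\ f+R):\ R\text{ a row space of }I,\ f\text{ alternating}\}.$$
Each $R$ contributes $2^{12}/2^3=512$ elements. An element of $X$ is orientable exactly when $R$ is.

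Let $G$ be the stabilizer of $F$ in $\operatorname{Aut}K$. By Lemma 3.3, a branched colouring determines its Hopf fibration. So, by (GS1), the homeomorphism classes of branched small covers correspond to the $G$-orbits in $X$.

The group $G$ has order 1200. It consists of the maps
$$\varphi(x)=axb,\qquad bnb^{-1}=\pm n .$$
Such a map induces the symmetry $\gamma(v)=\pm ava^{-1}$ of $I$. The homomorphism $G\to\operatorname{Aut}I$ is onto, and its kernel consists of the right multiplications by powers of $g$.

Right multiplication by $g^2$ acts trivially on $X$. So $G$ acts through a quotient $\widehat G$ of order 240. Each $\gamma\in\operatorname{Aut}I$ has two lifts to $\widehat G$, which differ by the central element $z:x\mapsto-x$. We count their fixed points in $X$.

**The identity.** One lift fixes everything. The other is $z$, and $f\circ z=f+1$. So $z$ fixes exactly the orientable elements.

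**Orders 5 and 10.** There are no fixed points, by Lemma 4.1(c).

**The antipodal map and the elements of order 6.** A lift of $-1$ has the form $x\mapsto\pm xb$ with $b^2=-1$, so its square is $z$. An element of order 6 has cube $-1$. In both cases a fixed point is fixed by $z$, and so is orientable. Since $\gamma$ is not a rotation, Lemma 4.1(a) shows that there are no fixed points.

**Reflections.** Here $a^2=b^2=-1$. Thus $\varphi^2=1$ and $\varphi(xg)=\varphi(x)g^{-1}$. Suppose $\varphi$ fixes $(R,f+R)$. Then $r=f\circ\varphi+f$ is a $\gamma$-invariant element of $R$.

Let $pq$ be an edge fixed pointwise by $\gamma$, and let $x$ lie over $p$. By Lemma 2.1(c), the sum $f(x)+f(x^q)$ does not depend on the choice of $x$. The map $\varphi$ sends $\{x,xg\}$ to $\{\varphi(x)g^{-1},\varphi(x)\}$, so $\varphi(x^q)=\varphi(x)^q\,g^{-1}$. Therefore
$$r(p)+r(q)=\big(f(x)+f(x^q)\big)+\big(f(\varphi(x))+f(\varphi(x)^q)+1\big)=1 .$$
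This contradicts Lemma 4.1(d). There are no fixed points.

**Half-turns.** The lifts are $\varphi(x)=\pm ax$ with $a^2=-1$, so $\varphi^2=z$. Fixed points are thus orientable, and lie over one of the two orientable spaces $R$ preserved by $\gamma$.

For alternating $f$, the function $r=f\circ\varphi+f$ is constant on fibres and satisfies
$$r\circ\gamma+r=1. \tag{2}$$
The half-turn has six orbits of size two on the vertices of $I$. So (2) has $2^6$ solutions, and each non-empty fibre of the map $f\mapsto r$ has $2^6$ elements. As there are $2^{12}$ functions $f$, every solution of (2) is attained $2^6$ times.

The four colour classes of $R$ have odd size, so $\gamma$ exchanges them in two pairs. Hence exactly four elements of $R$ solve (2), obtained by choosing one class from each pair. Each lift therefore has $4\cdot2^6/8=32$ fixed points over $R$.

**Order 3.** One lift $\varphi$ has order 3. For each $\gamma$-invariant $R$, it acts affinely on the 512 points over $R$, and so has a fixed point. Its fixed set is then an affine space over $(\mathbb F_2^{12}/R)^\gamma$.

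The rotation has four orbits on vertices. Restriction to an invariant triangle identifies $R$ with the permutation module $\mathbb F_2^3$, so $\dim R^\gamma=1$. Since $\gamma$ has odd order,
$$\dim(\mathbb F_2^{12}/R)^\gamma=4-1=3 .$$
So $\varphi$ has eight fixed points over each invariant $R$. The other lift $z\varphi$ generates $\langle z,\varphi\rangle$, so it fixes exactly the orientable ones among these points.

By (GS2) and Lemma 4.1(a), there are 2155 non-orientable spaces $R$. Summing over the two lifts of each $\gamma$ gives the following table.

| type of $\gamma$ | number of such $\gamma$ | orientable fixed points | non-orientable fixed points |
|---|---|---|---|
| identity | 1 | $2\cdot10\cdot512$ | $2155\cdot512$ |
| half-turn | 15 | $2\cdot2\cdot32$ | 0 |
| order 3 | 20 | $2\cdot4\cdot8$ | $4\cdot8$ |
| all others | 84 | 0 | 0 |

By Burnside's lemma, the numbers of orientable and non-orientable orbits are
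$$\frac{10240+1920+1280}{240}=56\qquad\text{and}\qquad\frac{1103360+640}{240}=4600 .$$
This proves Theorem A. ∎

*Proof of Corollary B.* Theorem A gives 56 distinct orientable small covers, and by (MZ) there are no others. Now apply Proposition 3.2 and the description of orientable colourings of $I$ in the proof of Lemma 4.1(a). ∎

As a further check, our description gives $12\cdot10\cdot512=61440$ orientable row spaces on $K$. This is exactly the number found by the search in [MZ, §5.2].

## 5. Proof of Theorem C

Write $M=M(\lambda)$ and $N=N(\mu)$. Let $W_K$ and $W_I$ be the right-angled Coxeter groups, with a generator $\rho_x$ for each vertex $x$. By [DJ], $\pi_1M$ and $\pi_1N$ are the kernels of the homomorphisms defined by $\lambda$ and $\mu$.

Since $h$ is simplicial, the rule $\rho_x\mapsto(\rho_{h(x)},f(x))$ defines a homomorphism $W_K\to W_I\times\mathbb F_2$. It is onto because $f$ takes both values on each fibre. The preimage of $\pi_1N\times0$ is $\pi_1M$, which gives the required surjection.

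For a function $r$ with values in $\mathbb F_2$, let $K_r$ or $I_r$ denote the full subcomplex on its support. The formula of Suciu–Trevisan and Choi–Park [ST, CP] for rational Betti numbers states that
$$b_i(M)=\sum_r\tilde b_{i-1}(K_r),$$
where $r$ runs over the row space of $\lambda$. The same formula holds for $N$ and $I$. Let $R$ be the row space of $\mu$.

If $r$ is constant on fibres, then $K_r$ and $I_r$ have the same number of components. Indeed, fibres are connected, and two fibres are joined by an edge exactly when they lie over adjacent vertices.

If $r$ is alternating, we claim that $K_r$ is connected. By Lemma 2.1(c), its 1-skeleton is a regular covering of the 1-skeleton of $I$, with group $\langle g^2\rangle\cong\mathbb Z/5$. If it were disconnected, the covering would be trivial. Since $K$ is flag, $K_r$ would then consist of five disjoint 2-spheres. By Alexander duality $K_{r+1}$ would have six components. This is impossible, because $K_{r+1}=K_r\,g$.

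It follows that $b_1(M)=b_1(N)$. Alexander duality in $K$ and in $I$ also gives
$$b_3(M)=\sum_{r\in R}\tilde b_0(K_{r+1})=\sum_{r\in R}\tilde b_0(I_{r+1})=b_2(N).$$

If $M$ is non-orientable, so is $N$. Then $\chi(N)=0$ gives $b_2(N)=b-1$, and in particular $b\ge1$. Finally, $\chi(M)=136$ gives $b_2(M)=134+2b$. ∎

## 6. Proof of Theorem D

Throughout this section, $d=(0,1)\in\mathbb F_2^3\oplus\mathbb F_2$.

### 6.1. A local move

Let $\mu$ be a colouring of $I$. Call a vertex $v$ *flexible* if its neighbours $w_0,\dots,w_4$, in some cyclic order, have colours
$$(c,\ e,\ a,\ a+e,\ e)$$
with $e,a,c$ linearly independent. We call $e$ the *repeated colour* of $v$.

An alternating function $f$ is *adapted* to $v$ if $f(x^{w_1})=f(x^{w_4})$ for $x$ over $v$. By Lemma 2.1(c), this does not depend on $x$. It is one affine condition on $f$, involving only two fibres of colour $e$.

Suppose $f$ is adapted to $v$, and put $\lambda=(\mu\circ h,f)$. The sum $\lambda(x^{w_1})+\lambda(x^{w_2})+\lambda(x^{w_3})$ lies in $\{0,d\}$, and it changes by $d$ when $x$ is replaced by $xg$. Choose $x$ over $v$ so that it vanishes, and put $\varepsilon=\lambda(x^{w_1})=\lambda(x^{w_4})$. Then
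$$\varepsilon\in U_j:=\langle\lambda(x^{w_j}),\lambda(x^{w_{j+1}})\rangle\qquad\text{for all }j\in\mathbb Z/5 .$$
Call the five edges $\{xg^{2k+1},xg^{2k+2}\}$ the *dimers* over $v$. To *flip* a dimer is to add $\varepsilon$ to the colours of both its ends. The dimers and $\varepsilon$ do not depend on the choice of $x$.

**Lemma 6.1.** *Flipping any set of dimers over $v$ gives a colouring of $K$.*

*Proof.* A tetrahedron meeting the fibre over $v$ lies over a triangle $vw_jw_{j+1}$. We consider three cases, according to its vertical edge.

If the vertical edge is not over $v$, the three colours not over $v$ span $U_j+\langle d\rangle$, which contains $\varepsilon$.

If the vertical edge is $\{xg^{2k},xg^{2k+1}\}$, the two colours not over $v$ span $U_j$, which contains $\varepsilon$.

If the vertical edge is a dimer, its two new colours still sum to $d$. So the four new colours span a space containing $U_j+\langle d\rangle$, and hence $\varepsilon$.

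In each case the span of the new colours contains $\varepsilon$. It therefore contains all four old colours. ∎

### 6.2. Configurations

A *configuration* is a pair $(\mu,J)$, where $\mu$ is a colouring of $I$ and $J$ is a set of flexible vertices with pairwise distinct repeated colours. We use three types:

1. $J$ is a single vertex;
2. $J$ consists of two non-adjacent vertices;
3. $J$ consists of three vertices spanning exactly one edge.

**Lemma 6.2.** *There are at least $168\cdot4800$, $168\cdot1920$ and $168\cdot720$ configurations of types 1, 2 and 3 respectively.*

*Proof.* Write the nonzero vectors of $\mathbb F_2^3$ as $1,\dots,7$ in binary, so that addition is bitwise. Colour $(u_0,\dots,u_4)$ by $(4,1,2,3,1)$, and colour $n$ by either 6 or 7. Then $n$ is flexible, with repeated colour 1.

Denote each remaining colour by the name of its vertex. By (1), we obtain a colouring exactly when
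$$l_0,l_1\in\{2,3,6,7\},\qquad l_2,l_3,l_4\in\{4,5,6,7\},$$
$$l_j\ne l_{j+1}\quad\text{and}\quad u_j,s\notin\{l_j,\ l_{j+1},\ l_j+l_{j+1}\}\qquad\text{for all }j.$$
The table lists 21 solutions, written as $l_0l_1l_2l_3l_4;s$. Beside each are flexible vertices not adjacent to $n$, with their repeated colours in parentheses. These are checked from the link $(l_0,\dots,l_4)$ of $s$ and the link $(s,l_{j-1},u_{j-1},u_j,l_{j+1})$ of $l_j$.

| solution | flexible | solution | flexible | solution | flexible |
|---|---|---|---|---|---|
| 27545;3 | $s\,(5),\ l_4\,(3)$ | 36546;7 | $l_4\,(3)$ | 23764;5 | |
| 72545;6 | $s\,(5),\ l_2\,(2)$ | 23457;6 | $l_1\,(4)$ | 36567;2 | |
| 63564;7 | $s\,(6),\ l_0\,(4)$ | 27457;6 | $l_1\,(4)$ | 27564;1 | |
| 27545;6 | $s\,(5)$ | 23567;4 | $l_1\,(4)$ | 72564;1 | |
| 72545;3 | $s\,(5)$ | 27567;4 | $l_1\,(4)$ | 36564;1 | |
| 63564;1 | $s\,(6)$ | 23564;7 | $l_0\,(4)$ | 23746;5 † | |
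| 27546;3 | $l_4\,(3)$ | 23546;7 | | 23657;4 † | |

Consider the reflection $u_j\mapsto u_{-j}$, $l_j\mapsto l_{1-j}$, combined with the linear map exchanging $2\leftrightarrow3$ and $6\leftrightarrow7$. It fixes the two solutions marked †, and sends the other 19 to solutions not in the table. This gives 40 solutions, and hence 80 colourings after choosing the colour of $n$.

The table shows 16 flexible vertices, among them three adjacent pairs. So these 80 colourings carry at least 80, 64 and 12 configurations of types 1, 2 and 3 in which $n$ is an isolated vertex of $J$.

Now apply the 60 rotations and the 168 elements of $GL_3(\mathbb F_2)$. A flexible vertex $v$ determines its neighbour $w_0$, and rotations act simply transitively on directed edges. Once the rotation is known, the colours around $v$ determine the linear map. So the resulting configurations, each with a marked isolated vertex, are all distinct.

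A configuration of type 2 has two isolated vertices, and one of type 1 or 3 has one. The three counts, divided by 168, are therefore at least $60\cdot80$, $60\cdot64/2$ and $60\cdot12$. ∎

### 6.3. Counting the modified colourings

Fix a configuration $(\mu,J)$. Since the repeated colours are distinct, the conditions for being adapted involve disjoint pairs of fibres. So exactly $2^{12-|J|}$ alternating functions are adapted to every vertex of $J$. Choose one, let $\lambda$ be the Hopf lift, and flip dimers as follows.

* Over each isolated vertex of $J$, flip a non-empty proper subset of the five dimers. There are 30 choices.
* Over an adjacent pair $v,w\in J$, flip a non-empty set of dimers in each fibre, so that no flipped vertex over $v$ is adjacent to a flipped vertex over $w$.

In the second case, Lemma 2.1(c) shows that the adjacencies between dimers over $v$ and dimers over $w$ form a 10-cycle. A 10-cycle has 123 independent sets, of which $2\cdot32-1=63$ lie in one side of its bipartition. So there are 60 choices, and in each of them both fibres keep an unflipped dimer.

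No tetrahedron contains flipped vertices from two different fibres. By Lemma 6.1, the result $\lambda'$ is a colouring.

**Multiplicity.** We bound the number of ways in which a given $\lambda'$ can arise. Modulo $d$, it takes two values on each fibre over $J$ and one value on every other fibre. Thus $\lambda'$ determines $J$.

Over an isolated vertex of $J$, there are at most two choices for which value is the flipped one. Over an adjacent pair there is no choice. Indeed, on the edges between the two fibres, the combination flipped–flipped does not occur, while the other three combinations do. The two mixed combinations occur because both fibres contain a flipped dimer. The combination unflipped–unflipped occurs because otherwise flipped and unflipped dimers would alternate around the 10-cycle, and all flipped dimers would lie in one fibre.

Once the flipped vertices are known, so is $\lambda$. This is because each fibre contains an unflipped vertex, and a Hopf lift is determined on a fibre by one value. Hence $\lambda'$ arises at most 2, 4 and 2 times in types 1, 2 and 3 respectively.

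By Lemma 6.2, the number of distinct colourings $\lambda'$ is at least
$$168\cdot2^{12}\left(4800\cdot\frac{30}{2\cdot2}+1920\cdot\frac{30^2}{4\cdot4}+720\cdot\frac{30\cdot60}{8\cdot2}\right)=168\cdot2^{12}\cdot225000 .$$

**Equivalence classes.** In each $\lambda'$, at least nine decagons of $F$ have colour sum $d$ on every edge. By Lemma 3.3, an equivalence $(A,\varphi)$ between two such colourings must satisfy $Ad=d$ and $\varphi\in G$.

The same would hold for an equivalence between $\lambda'$ and a Hopf lift. No such equivalence exists, because some vertical edge of $\lambda'$ has colour sum different from $d$. So $M(\lambda')$ is not branched.

The stabilizer of $d$ in $GL_4(\mathbb F_2)$ has order $168\cdot8$, and $|G|=1200$. By (GS1), the manifolds $M(\lambda')$ represent at least
$$\frac{168\cdot2^{12}\cdot225000}{168\cdot8\cdot1200}=96000$$
homeomorphism classes. Adding the 4656 branched small covers gives 100,656. ∎
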